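\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Hom}{{\rm Hom}\,}
\newcommand{\End}{{\rm End}\,}
\newcommand{\ord}{{\rm ord}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Closed spaces of vertex operators\\[3pt] without quasi locality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
H.~Li introduced partial operations $\Y_\alpha$, $\alpha\in\C^\times$, on $\Hom(W,W((x)))$. He proved that a quasi local subspace closed under the operations indexed by a group $\Gamma$ is a $\Gamma$-vertex algebra, and he asked what structure remains without quasi locality. In this paper that question is answered. For uncountable $\Gamma$, it is proved that in every closed subspace all finite products of vertex operators are meromorphic and an associativity law holds. The possible poles are classified, and the sets which generate closed subspaces are characterized. A closed subspace in Li's sense is shown to be a nonlocal $\Gamma$-vertex algebra if it is self-adjoint, or if it is simple and does not contain $x1_W$. Finally, examples show that weak associativity fails in general, and that for each countable $\Gamma$ a closed subspace can be a free nonassociative algebra.
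\end{abstract}

\section{Introduction}

A space of linear operators which is closed under composition is an associative algebra, whether or not the operators commute. This paper is about the corresponding statement for vertex operators.

Let $W$ be a complex vector space and put $\E(W)=\Hom(W,W((x)))$. Following Li \cite{Li3}, call a pair $(a,b)$ in $\E(W)$ {\em compatible} if
$$f(x_1,x_2)a(x_1)b(x_2)\in\Hom(W,W((x_1,x_2)))$$
for some nonzero polynomial $f$. Under this condition $a(x_1)b(x)$ can be expanded at $x_1=\alpha x+z$ for each $\alpha\in\C^\times$, which gives a series $\Y_\alpha(a,z)b\in\E(W)((z))$. Let $\Gamma$ be a subgroup of $\C^\times$. We call a subspace $U$ {\em $\Y_\Gamma$-closed} if it contains $1_W$, its pairs are compatible, and it contains the coefficients of $\Y_\alpha(a,z)b$ for $a,b\in U$, $\alpha\in\Gamma$.

The main theorem of \cite{Li3} (Theorem 4.9 there), which extends \cite{Li1}, assumes in addition that $U$ is {\em quasi local}: each pair satisfies $f\,a(x_1)b(x_2)=f\,b(x_2)a(x_1)$ with some $f\ne0$. Its conclusion is that $U$ is a $\Gamma$-vertex algebra, and that every quasi local set generates such a space. Maximal quasi local subspaces are closed for $\Gamma=\C^\times$. In Remark 3.14 of \cite{Li3}, Li asks which algebraic structure is carried by an arbitrary $\Y_{\C^\times}$-closed subspace.

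The noncommutative versions of this theorem replace quasi locality by a hypothesis on longer products. They originate in work of Borcherds \cite{B} and Li \cite{Li2}, and they produce nonlocal vertex algebras, which are essentially the field algebras of \cite{BK}. The closest result is in \cite{Li4}. There a sequence $a_1,\dots,a_n$ is called {\em quasi compatible} if
\begin{equation}\label{e-den}
p(x_1,\dots,x_n)\,a_1(x_1)\cdots a_n(x_n)\in\Hom(W,W((x_1,\dots,x_n)))
\end{equation}
with $p=\prod_{i<j}f(x_i,x_j)\neq0$. Li proves that a closed space whose triples are quasi compatible is a nonlocal vertex algebra, and that a set all of whose finite sequences are quasi compatible generates one. In \cite{Li5} this is extended to power series $f$ and to $\phi$-coordinated operations. For graded algebras and modules, Qi \cite{Q} deduces the rationality of long products from that of products of two operators, assuming associativity and a uniform bound on orders of poles.

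In this paper we assume neither commutativity nor anything about triples. The answer turns out to depend on the cardinality of $\Gamma$.

Suppose first that $\Gamma$ is uncountable, as it is in Li's question. We prove (Theorem \ref{t-main}) that {\em every} finite sequence in {\em every} $\Y_\Gamma$-closed subspace satisfies (\ref{e-den}) for some nonzero $p$. Conversely, any set with this property generates a closed subspace. Every triple in a closed subspace satisfies
\begin{equation}\label{e-intro}
\hat p\cdot\Y_\alpha(a,z_0+\gamma z_2)\Y_\beta(b,z_2)c
=\hat p\cdot\Y_\beta(\Y_\gamma(a,z_0)b,z_2)c,
\end{equation}
where $\gamma=\alpha\beta^{-1}$ and $\hat p=p(\alpha x+z_0+\gamma z_2,\beta x+z_2,x)\ne0$. Li's Jacobi identity holds for a given pair exactly when that pair is quasi local. We also determine the possible poles (Theorem \ref{t-poles} and Proposition \ref{p-real}). They lie on hypersurfaces
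$$x_i^d+x_jQ(x_i,x_{i+1},\dots,x_j)=0,\qquad i<j,\quad \deg_{x_i}Q<d,$$
and all of these occur. Thus, in contrast with \cite{Li4}, a pole between two operators may depend on the positions of the operators standing between them.

One would like to replace $\hat p$ by a power of $z_0+\gamma z_2$, so that $U$ is a nonlocal $\Gamma$-vertex algebra with $W$ as a quasi module. We prove that this can be done if $U$ is stable under adjoints for a nondegenerate form on $W$ (Theorem \ref{t-adj}), and also if $U$ is simple and $x1_W\notin U$ (Theorem \ref{t-simple}). It cannot be done in general, even for simple $U$ (Proposition \ref{p-exotic}).

Suppose now that $\Gamma$ is finite or countably infinite. Then the associativity law is lost altogether: we construct a $\Y_\Gamma$-closed subspace in which products of pairs have no poles and which is a free nonassociative algebra (Theorem \ref{t-free}). Hence (\ref{e-intro}) holds in all $\Y_\Gamma$-closed subspaces if and only if $\Gamma$ is uncountable.

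The main step, Proposition \ref{p-hartogs}, is a statement of Hartogs type. Its use of uncountability is modeled on the classical results on separately polynomial and separately rational functions (see Palais \cite{P}), and its use of determinants on Kronecker's rationality criterion. The passage from denominators to associativity in Section 3 follows the method of \cite{Li4}. The example for countable $\Gamma$ elaborates the familiar double series whose two iterated sums differ.

The sections are arranged as follows. Section 2 contains the formal calculus. In Section 3 we study the operations $\Y_\alpha$ on sets whose products have denominators. In Section 4 we prove the main theorem. In Section 5 we obtain nonlocal $\Gamma$-vertex algebras, and in Section 6 we give the examples.

\section{Formal calculus in several variables}

In this section we define denominators and prove three lemmas about them.

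For a vector space $M$, write $M((x_1,\dots,x_n))=M[[x_1,\dots,x_n]][x_1^{-1},\dots,x_n^{-1}]$, and for $1\le l\le r\le n$ set
\begin{align*}
L_n(M)&=M((x_1))\cdots((x_n)),\\
L_n^{l,r}(M)&=M((x_1))\cdots((x_{l-1}))((x_l,\dots,x_r))((x_{r+1}))\cdots((x_n))\subset L_n(M).
\end{align*}
We omit $M$ when $M=\C$. Then $L_n$ is a field and $L_n(M)$ is a vector space over it, so nonzero scalar series can be canceled. Also $L_n^{l,r}$ is a subring and $L_n^{l,r}(M)$ is a module over it. The ring $O_n=\C[[x_1,\dots,x_n]]$ and its localization $\C((x_1,\dots,x_n))$ are factorial. Their common field of fractions is always viewed inside $L_n$.

For $\alpha\in\C^\times$, let $\sigma_{i,\alpha}$ be the substitution $x_i=\alpha x_{i+1}+z$, expanded in nonnegative powers of $z$. It maps $L_n^{i,i+1}(M)$ to $L_{n-1}(M)[[z]]$, formed with the remaining variables, and it respects products. It is injective, because the homogeneous components of a series in $M((x_i,x_{i+1}))$ are Laurent polynomials.

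Fix a vector space $W$. We treat two settings together. In the {\em polynomial case}, which is that of \cite{Li3}, denominators are polynomials. In the {\em formal case}, which is that of \cite{Li5}, they are power series. A statement in which neither case is named holds in both.

\begin{de}
An element $A\in\Hom(W,L_n(W))$ is {\em regular} if its values lie in $W((x_1,\dots,x_n))$. A {\em denominator} of $A$ is a nonzero $p$ such that $pA$ is regular. It is {\em split} if it has the form $\prod_{i<j}f_{ij}(x_i,x_j)$. The series $\varphi(Aw)\in L_n$, for $w\in W$ and $\varphi\in W^*$, are the {\em matrix coefficients} of $A$.
\end{de}

\begin{lem}\label{l-test}
Suppose that $A$ has a denominator $p$. Let $W'\subset W^*$ separate the points of $W$, and let $q\in O_n$. If $q\,\varphi(Aw)\in\C((x_1,\dots,x_n))$ for all $w\in W$ and $\varphi\in W'$, then $qA$ is regular.
\end{lem}

\begin{proof}
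Fix $w$, and choose $N$ such that $(x_1\cdots x_n)^NpAw$ is a power series. Then $(x_1\cdots x_n)^Np\cdot q\varphi(Aw)\in O_n$. The order in $x_i$ is additive on $\C((x_1,\dots,x_n))$, so $\ord_{x_i}(q\varphi(Aw))\ge -N-\ord_{x_i}p$. This bound does not depend on $\varphi$.
\end{proof}

The reduced denominators of the matrix coefficients of such an $A$, taken in $\C((x_1,\dots,x_n))$, all divide $p$. Let $P\in O_n$ be their least common multiple, normalized to be divisible by no $x_i$. By Lemma \ref{l-test}, the power series denominators of $A$ are exactly the nonzero multiples of $P$. We call $P$ the {\em least denominator} of $A$.

\begin{de}
For $i<j$, an element of $O_n$ is {\em admissible of type $(i,j)$} if it equals $x_i^d+x_jQ$, where $d\ge1$ and $Q\in\C[[x_{i+1},\dots,x_j]][x_i]$ has degree less than $d$ in $x_i$.
\end{de}

\begin{lem}\label{l-unit}
Let $n\ge2$, and let $\pi\in O_n$ be irreducible and divisible by no $x_i$.

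(a) If $R$ is $L_n^{1,n-1}$ or $L_n^{2,n}$ and $\pi$ is not a unit of $R$, then $\pi R\cap O_n=\pi O_n$.

(b) If $\pi$ is a unit of both rings, then up to a unit of $O_n$ it is admissible of type $(1,n)$.
\end{lem}

\begin{proof}
The first ring arises from $O_n$ by inverting $x_1\cdots x_{n-1}$, completing at $(x_n)$, and inverting $x_n$. The second arises by inverting $x_1$, completing at $(x_2,\dots,x_n)$, and inverting $x_2\cdots x_n$. Both are therefore flat over $O_n$. In (a), $R/\pi R$ is a nonzero flat algebra over the domain $O_n/\pi O_n$. It is torsion free, so its structure map is injective.

For (b), invertibility in the first ring says that $\pi(x_1,\dots,x_{n-1},0)$ is a monomial times a unit of $O_{n-1}$. Invertibility in the second says that $\pi$ is a unit of the factorial ring $\C((x_1))[[x_2,\dots,x_n]]$, since no variable divides $\pi$. Thus $\pi(x_1,0,\dots,0)\ne0$, and the monomial is $x_1^d$ with $d\geq1$. By the Weierstrass preparation theorem, $\pi$ is a unit times a distinguished polynomial in $x_1$ of degree $d$. By uniqueness in that theorem, this polynomial reduces to $x_1^d$ at $x_n=0$.
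\end{proof}

\begin{lem}\label{l-trans}
Put $\partial=\sum_m\partial/\partial x_m$. Suppose that an irreducible admissible $\pi$ of type $(i,j)$ divides a nonzero $\rho\in O_n$ with $\partial\rho=0$. Then $\pi=x_i-x_j$.
\end{lem}

\begin{proof}
Write $\rho=\pi^e\rho_1$ with $\pi\nmid\rho_1$. Applying $\partial$ shows that $\pi\mid\partial\pi$. Since $\partial\pi$ has degree less than $d$ in $x_i$, uniqueness in Weierstrass division gives $\partial\pi=0$. So $\pi$ is a series in the differences $x_m-x_j$. Setting $x_j=0$ shows that $\pi=(x_i-x_j)^d$, and irreducibility gives $d=1$.
\end{proof}

\section{Operations on meromorphic subsets of $\E(W)$}

In this section $\Gamma$ is any subgroup of $\C^\times$. We recall the operations of \cite{Li3}, show that they preserve the existence of denominators, and derive associativity from the existence of denominators.

A pair $(a,b)$ in $\E(W)$ is {\em compatible} if $a(x_1)b(x_2)$ has a denominator $f$. In that case
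\begin{equation}\label{e-Y}
\Y_\alpha(a,z)b=\sum_{n\in\Z}a_{(\alpha,n)}b\,z^{-n-1}
=f(\alpha x+z,x)^{-1}\bigl(f(x_1,x)a(x_1)b(x)\bigr)\big|_{x_1=\alpha x+z},
\end{equation}
where the inverse is taken in $\C((x))((z))$. This does not depend on $f$. We write $\Y=\Y_1$. For $g,h\in\C((x))$ the definition gives
\begin{equation}\label{e-lin}
\Y_\alpha(ga,z)(hb)=g(\alpha x+z)h(x)\,\Y_\alpha(a,z)b.
\end{equation}

\begin{de}
A subspace $U\subset\E(W)$ is {\em $\Y_\Gamma$-closed} if $1_W\in U$, all pairs in $U$ are compatible, and $a_{(\alpha,n)}b\in U$ for $a,b\in U$, $\alpha\in\Gamma$, $n\in\Z$. A subset $S\subset\E(W)$ is {\em meromorphic} if every product $a_1(x_1)\cdots a_n(x_n)$ with $a_i\in S$ has a denominator.
\end{de}

Put $D=d/dx$ and $R_\alpha a(x)=a(\alpha x)$. By (\ref{e-Y}) (see \cite[Propositions 3.8 and 3.9]{Li3}),
\begin{gather}
\Y_\alpha(1_W,z)a=a,\qquad \Y_\alpha(a,z)1_W=a(\alpha x+z),\label{e-vac}\\
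\Y_\alpha(a,z)=R_\alpha\Y(a,z)R_\alpha^{-1}=\Y(R_\alpha a,\alpha^{-1}z).\label{e-R}
\end{gather}
In particular a $\Y_\Gamma$-closed subspace is stable under $D$ and under $R_\alpha$ for $\alpha\in\Gamma$.

\begin{lem}\label{l-contract}
Let $A_\nu=a_1^\nu(x_1)\cdots a_n^\nu(x_n)$ be finitely many products in which the pairs $(a_i^\nu,a_{i+1}^\nu)$ are compatible, for one fixed $i$. Let $B_\nu(z)$ be obtained from $A_\nu$ by replacing these two factors with $(\Y_\alpha(a_i^\nu,z)a_{i+1}^\nu)(x_{i+1})$. If $q_\nu\in\C((x_1,\dots,x_n))$ and $H=\sum_\nu q_\nu A_\nu$ is regular, then
$$\sigma(H)=\sum_\nu\sigma(q_\nu)B_\nu(z),\qquad\text{where }\sigma=\sigma_{i,\alpha}.$$
\end{lem}

\begin{proof}
Let $f(x_i,x_{i+1})$ be a common denominator of the pairs. The values of $fA_\nu$ lie in $L_n^{i,i+1}(W)$. Each coefficient of the substituted series is a finite sum, so $\sigma$ commutes with the operators standing to the left of the pair. Thus $\sigma(fA_\nu)=\sigma(f)B_\nu(z)$ by (\ref{e-Y}). Hence
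$$\sigma(f)\sigma(H)=\sum_\nu\sigma(q_\nu)\sigma(fA_\nu)=\sigma(f)\sum_\nu\sigma(q_\nu)B_\nu(z).$$
Now cancel $\sigma(f)$, which is a nonzero element of the field $L_{n-1}((z))$.
\end{proof}

\begin{prop}\label{p-gen}
Every meromorphic subset $S$ lies in a smallest $\Y_\Gamma$-closed subspace $\langle S\rangle_\Gamma$. Both $\langle S\rangle_\Gamma$ and its $\C((x))$-span are meromorphic and $\Y_\Gamma$-closed.
\end{prop}

\begin{proof}
Adjoining $1_W$ and taking $\C((x))$-linear combinations preserve meromorphy. Next apply Lemma \ref{l-contract} to a single product $A$ with denominator $p$. Write
$$\sigma(p)=z^r(p_0+p_1z+\cdots),\quad p_0\ne0,\qquad B(z)=z^s(B_0+B_1z+\cdots).$$
All coefficients of $\sigma(p)B(z)=\sigma(pA)$ are regular. By induction on $k$, it follows that $p_0^{k+1}B_k$ is regular. So replacing two adjacent compatible factors $a,b$ by $a_{(\alpha,n)}b$ preserves the existence of a denominator.

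Using this once for each occurrence, we see that a meromorphic set remains so when the products $a_{(\alpha,n)}b$ of its elements are adjoined. Repeating these steps and taking the union gives $\langle S\rangle_\Gamma$. Its $\C((x))$-span is closed by (\ref{e-lin}).
\end{proof}

\begin{prop}\label{p-triple}
Let $U$ be $\Y_\Gamma$-closed, $a,b,c\in U$, $\alpha,\beta\in\Gamma$ and $\gamma=\alpha\beta^{-1}$. Suppose that $a(x_1)b(x_2)c(x_3)$ has a denominator $p$. Put $H=p\,a(x_1)b(x_2)c(x_3)$ and
$$\hat p(z_1,z_2)=p(\alpha x+z_1,\beta x+z_2,x),\qquad
\hat H(z_1,z_2)=H(\alpha x+z_1,\beta x+z_2,x),$$
so that $\hat p\ne0$ and $\hat H\in\E(W)[[z_1,z_2]]$. Then
\begin{align}
\hat p(z_1,z_2)\,\Y_\alpha(a,z_1)\Y_\beta(b,z_2)c&=\hat H(z_1,z_2),\label{e-prod}\\
\hat p(z_0+\gamma z_2,z_2)\,\Y_\beta(\Y_\gamma(a,z_0)b,z_2)c&=\hat H(z_0+\gamma z_2,z_2).\label{e-iter}
\end{align}
Consequently
\begin{equation}\label{e-assoc}
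\hat p(z_0+\gamma z_2,z_2)\Bigl(\Y_\alpha(a,z_0+\gamma z_2)\Y_\beta(b,z_2)c-\Y_\beta(\Y_\gamma(a,z_0)b,z_2)c\Bigr)=0.
\end{equation}
\end{prop}

\begin{proof}
Lemma \ref{l-contract} with $i=2$ gives
$$p(x_1,\beta x+z_2,x)\,a(x_1)(\Y_\beta(b,z_2)c)(x)=H(x_1,\beta x+z_2,x).$$
The coefficient of each power of $z_2$ is regular, and it is a finite combination of products of two elements of $U$. Applying the lemma to these coefficients, at $x_1=\alpha x+z_1$, gives (\ref{e-prod}). For (\ref{e-iter}), substitute first $x_1=\gamma x_2+z_0$ and then $x_2=\beta x+z_2$. Finally, put $z_1=z_0+\gamma z_2$ in (\ref{e-prod}), expand in nonnegative powers of $z_2$, and subtract.
\end{proof}

\begin{coro}\label{c-jacobi}
Let $U$ be $\Y_\Gamma$-closed and let $a,b\in U$.

(a) If $c\in U$ and $a(x_1)b(x_2)c(x_3)$ has a split denominator, then (\ref{e-assoc}) holds with a power of $z_0+\gamma z_2$ in place of $\hat p$.

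(b) The pair $(a,b)$ is quasi local if and only if the following identity holds on $U$ for all $\alpha,\beta\in\Gamma$, where $\gamma=\alpha\beta^{-1}$:
\begin{align}\label{e-jacobi}
&z_0^{-1}\delta\Bigl(\frac{z_1-\gamma z_2}{z_0}\Bigr)\Y_\alpha(a,z_1)\Y_\beta(b,z_2)
-z_0^{-1}\delta\Bigl(\frac{-\gamma z_2+z_1}{z_0}\Bigr)\Y_\beta(b,z_2)\Y_\alpha(a,z_1)\nonumber\\
&\qquad=z_1^{-1}\delta\Bigl(\frac{\gamma z_2+z_0}{z_1}\Bigr)\Y_\beta(\Y_\gamma(a,z_0)b,z_2).
\end{align}
\end{coro}

\begin{proof}
(a) Let $p=f(x_1,x_2)g(x_1,x_3)h(x_2,x_3)$. Extract from $f$, $g$ and $h$ the largest powers of $x_1-\gamma x_2$, $x_1-\alpha x_3$ and $x_2-\beta x_3$, respectively. This gives
\begin{equation}\label{e-split}
\hat p=(z_1-\gamma z_2)^kz_1^lz_2^m\,e
\end{equation}
with $e$ a unit of $\C((x))[[z_1,z_2]]$. Divide (\ref{e-prod}) and (\ref{e-iter}) by $e$, compare them, and cancel $z_0^kz_2^m$.

(b) Suppose that $f\,a(x_1)b(x_2)=f\,b(x_2)a(x_1)$ with $f\ne0$. For $c\in U$, let $g$ and $h$ be denominators of $a(x_1)c(x_3)$ and $b(x_2)c(x_3)$. Consider
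$$H=fgh\,a(x_1)b(x_2)c(x_3)=fgh\,b(x_2)a(x_1)c(x_3).$$
On any vector, the first expression bounds the powers of $x_2$ and $x_3$ from below, and the second bounds those of $x_1$. So $H$ is regular and (a) applies. Using (\ref{e-prod}) for both orders, together with (\ref{e-split}), we also get
$$(z_1-\gamma z_2)^k[\Y_\alpha(a,z_1),\Y_\beta(b,z_2)]c=0.$$
By \cite[Lemma 2.4]{Li3}, a relation of this form and a relation as in (a) are together equivalent to (\ref{e-jacobi}) on $c$.

Conversely, (\ref{e-jacobi}) gives $(z_1-z_2)^k[\Y(a,z_1),\Y(b,z_2)]1_W=0$ for some $k$. Choose $f\neq0$ such that $H=f\,a(x_1)b(x_2)$ and $H'=f\,b(x_2)a(x_1)$ are both regular. By (\ref{e-prod}), the power series $(H-H')(x+z_1,x+z_2)$ in $z_1,z_2$ is killed by $(z_1-z_2)^k$, so it is zero. Setting $z_2=0$ and using the injectivity of $\sigma_{1,1}$, we obtain $H=H'$.
\end{proof}

For quasi local $U$, part (b) is the Jacobi identity of \cite[Theorem 4.9]{Li3}.

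\section{Algebraic structures on closed subspaces of $\E(W)$}

In this section we prove that closed subspaces are meromorphic when $\Gamma$ is uncountable, and we determine their poles. We restrict a long product to lines, where it becomes a product of two operators, and then recover a denominator from these restrictions.

\begin{lem}\label{l-line}
Let $U$ be $\Y_\Gamma$-closed. Let $H(y_1,\dots,y_m)$ be a regular element which is a finite $\C((y_1,\dots,y_m))$-linear combination of products $b_1(y_1)\cdots b_m(y_m)$ with $b_i\in U$. Then for $\alpha_1,\dots,\alpha_{m-1}\in\Gamma$,
$$H(\alpha_1x,\dots,\alpha_{m-1}x,x)\in\C((x))\,U.$$
\end{lem}

\begin{proof}
This is clear for $m=1$. For $m>1$, apply Lemma \ref{l-contract} at $y_{m-1}=\alpha_{m-1}y_m+z$ and take the coefficient of $z^0$. It shows that $H|_{y_{m-1}=\alpha_{m-1}y_m}$ satisfies the same hypothesis in $m-1$ variables. The lemma follows by induction.
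\end{proof}

Call a subset of $(\C^\times)^r$ {\em thick} if it is not covered by the zero sets of countably many nonzero polynomials. If a thick set is divided into countably many parts, one of them is thick. If $\Gamma$ is uncountable, then $\Gamma^r$ is thick. Indeed, given countably many nonzero polynomials, we can choose the coordinates one at a time so that none of the polynomials becomes identically zero, since each step excludes only countably many values.

The next proposition is the central step.

\begin{prop}\label{p-hartogs}
Let $m\ge2$ and $G\in\Hom\bigl(W,W((x))((y_1,\dots,y_m))\bigr)$. Suppose that $G(x,\alpha_1t,\dots,\alpha_{m-1}t,t)$ has a denominator $f_\alpha(x,t)$ for every $\alpha$ in a thick set $\Omega\subset(\C^\times)^{m-1}$. Then $G$ has a denominator.
\end{prop}

\begin{proof}
Write $y=(y_1,\dots,y_m)$. For $w\in W$ and $\varphi\in W^*$, expand
$$\varphi(Gw)=\sum_{j\in\Z}g_j(y)x^{-j},\qquad g_j=g_j^{w,\varphi}\in\C((y_1,\dots,y_m)).$$
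For $q=\sum_{i=0}^dc_i(y)x^i$, the element $qG$ is regular if and only if for each $w$ there is an $N$ such that
\begin{equation}\label{e-rec}
\sum_{i=0}^dc_i\,g_{j+i}^{w,\varphi}=0\qquad\text{for all }\varphi\in W^*,\ j\ge N.
\end{equation}
The same criterion applies to the restrictions of $G$. We first express it in a form common to the two cases.

In the formal case, Weierstrass preparation allows us to take $f_\alpha\in\C[[t]][x]$. After replacing $\Omega$ by a thick subset, we may assume that $\deg_xf_\alpha\le d$ for a fixed $d$. Put $B=\C((y_1,\dots,y_m))$ and $e=d+1$. Let ${\rm ev}_\alpha:B\to\C((t))$ be the substitution $y=(\alpha t,t)$, and set
$$X_{w,N}=\{(g^{w,\varphi}_{j+i})_{0\le i\le d}\mid\varphi\in W^*,\ j\ge N\}\subset B^e.$$

In the polynomial case, we may likewise assume that $f_\alpha$ has degree at most $d$ in each variable. Put $B=\C[u_1^{\pm1},\dots,u_{m-1}^{\pm1}]$ and $e=(d+1)^2$, and let ${\rm ev}_\alpha:B\to\C$ be evaluation at $u=\alpha$. Write $g_j(ut,t)=\sum_kg_{j,k}(u)t^k$ with $g_{j,k}\in B$, and set
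$$X_{w,N}=\{(g^{w,\varphi}_{j+i,k-l})_{0\le i,l\le d}\mid\varphi\in W^*,\ j\ge N,\ k\in\Z\}\subset B^e.$$

In both cases $B$ is a domain, and two facts hold.
\begin{itemize}
\item[(i)] An element of $B$ killed by ${\rm ev}_\alpha$ for all $\alpha$ in a thick set is zero. In the formal case this is seen on homogeneous components, which are Laurent polynomials.
\item[(ii)] For $\alpha\in\Omega$ and $w\in W$, the nonzero coefficient vector of $f_\alpha$ is orthogonal to ${\rm ev}_\alpha(X_{w,N})$ for all large $N$. This vector does not depend on $w$.
\end{itemize}

Let $K$ be the field of fractions of $B$. The spans of the sets $X_{w,N}$ in $K^e$ decrease with $N$, so they stabilize at a subspace $X_w$. We claim that $\sum_wX_w\ne K^e$.

Otherwise $K^e=X_{w_1}+\cdots+X_{w_s}$ for finitely many vectors $w_\nu$. For each $\alpha\in\Omega$, choose an $N$ for which (ii) holds for all of them. The same $N$ is chosen on a thick subset $\Omega'$. The union of the $X_{w_\nu,N}$ spans $K^e$, so it contains $e$ vectors with nonzero determinant $\Delta\in B$. By (ii), ${\rm ev}_\alpha(\Delta)=0$ for $\alpha\in\Omega'$. This contradicts (i) and proves the claim.

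Hence some nonzero $c\in B^e$ is orthogonal to every $X_w$. In the two cases put, respectively,
$$q=\sum_ic_i(y)x^i,\qquad q=\sum_{i,l}c_{il}(y_1/y_m,\dots,y_{m-1}/y_m)\,x^iy_m^l.$$
Then $q\ne0$ and (\ref{e-rec}) holds. Multiplying $q$ by a suitable monomial gives a denominator of the required kind.
\end{proof}

We now obtain the main result.

\begin{thm}\label{t-main}
Let $W$ be a vector space and $\Gamma$ an uncountable subgroup of $\C^\times$.

(a) Every $\Y_\Gamma$-closed subspace $U$ of $\E(W)$ is meromorphic.

(b) For all $a,b,c\in U$ and $\alpha,\beta\in\Gamma$, the associativity law (\ref{e-assoc}) holds, with $p$ any denominator of $a(x_1)b(x_2)c(x_3)$. The Jacobi identity (\ref{e-jacobi}) holds for $(a,b)$ if and only if this pair is quasi local.

(c) A subset of $\E(W)$ is contained in a $\Y_\Gamma$-closed subspace if and only if it is meromorphic.
\end{thm}

\begin{proof}
We prove (a) by induction on the length of a product. Products of length at most two have denominators by hypothesis. Let $m\ge2$ and $a,b_1,\dots,b_m\in U$, and let $p(y)$ be a denominator of $b_1(y_1)\cdots b_m(y_m)$. Put
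$$H=p\,b_1(y_1)\cdots b_m(y_m),\qquad G=a(x)H.$$
The values of $G$ lie in $W((x))((y_1,\dots,y_m))$. For $\alpha\in\Gamma^{m-1}$, Lemma \ref{l-line} gives a finite sum
$$G(x,\alpha t,t)=\sum_\nu h_\nu(t)\,a(x)u_\nu(t),\qquad h_\nu\in\C((t)),\ u_\nu\in U.$$
This has a denominator, since each pair $(a,u_\nu)$ is compatible. As $\Gamma^{m-1}$ is thick, Proposition \ref{p-hartogs} provides a denominator $q$ of $G$. Then $qp$ is a denominator of $a(x)b_1(y_1)\cdots b_m(y_m)$.

Part (b) follows from (a), Proposition \ref{p-triple} and Corollary \ref{c-jacobi}. Part (c) follows from (a) and Proposition \ref{p-gen}.
\end{proof}

\begin{thm}\label{t-poles}
Let $a_1,\dots,a_n$ belong to a meromorphic set, for instance to a $\Y_\Gamma$-closed subspace with $\Gamma$ uncountable. Then every irreducible factor of the least denominator of $a_1(x_1)\cdots a_n(x_n)$ is admissible, up to a unit.
\end{thm}

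\begin{proof}
For $n=1$ the least denominator is $1$. Let $n\ge2$ and let $\pi$ be such a factor. There is a matrix coefficient $F=h/(\pi h_1)$ with $h,h_1\in O_n$ and $\pi\nmid h$. Let $P'$ and $P''$ be the least denominators of the products of the first and of the last $n-1$ factors. Then
$$P'F\in L_n^{1,n-1},\qquad P''F\in L_n^{2,n}.$$
Suppose that $\pi$ is not a unit of $L_n^{1,n-1}$. Since $P'h=\pi h_1\cdot P'F$, Lemma \ref{l-unit}(a) gives $\pi\mid P'$ in $O_n$. Prime elements remain prime when a power series variable is adjoined, so the induction hypothesis applies to $\pi$. The same argument works with $P''$ if $\pi$ is not a unit of $L_n^{2,n}$. The remaining case is Lemma \ref{l-unit}(b).
\end{proof}

\section{Nonlocal $\Gamma$-vertex algebras and quasi modules}

In this section we work in the polynomial case. We give two conditions under which the multiplier in (\ref{e-assoc}) can be replaced by the usual one.

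Recall from \cite{Li4} that a {\em nonlocal vertex algebra} $(V,Y,{\bf 1})$ satisfies the truncation, vacuum and creation axioms and {\em weak associativity}: for $a,b,c\in V$ there is an $l\in\N$ such that
\begin{equation}\label{e-weak}
(z_0+z_2)^lY(a,z_0+z_2)Y(b,z_2)c=(z_0+z_2)^lY(Y(a,z_0)b,z_2)c.
\end{equation}
By a {\em nonlocal $\Gamma$-vertex algebra} we mean one with an action $R$ of $\Gamma$ which fixes ${\bf 1}$ and satisfies $R_\alpha Y(a,z)R_\alpha^{-1}=Y(R_\alpha a,\alpha^{-1}z)$.

By (\ref{e-vac}) and (\ref{e-R}), a $\Y_\Gamma$-closed subspace $U$ is such an algebra as soon as $\Y$ satisfies (\ref{e-weak}). In that case $W$ is a faithful quasi module, with $Y_W(a,z)=a(z)$. Indeed, the quasi module axiom asks that $a(z_0+x)b(x)w$ and $(\Y(a,z_0)b)(x)w$ agree after multiplication by a nonzero polynomial, and this holds for every compatible pair \cite[Proposition 3.6]{Li3}.

Let $\langle\cdot,\cdot\rangle:W'\times W\to\C$ be a nondegenerate bilinear pairing. A {\em transpose} of $a\in\E(W)$ is an element $a^t\in\E(W')$ such that $\langle a^t(x)w',w\rangle=\langle w',a(x^{-1})w\rangle$.

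\begin{prop}\label{p-trans}
Let $S\subset\E(W)$ consist of elements having transposes. If $S$ and $S^t$ are both meromorphic, then every product of elements of $S$ has a split denominator.
\end{prop}

\begin{proof}
We use induction on the length $n$, for $S$ and $S^t$ together. The assertion is clear for $n\le2$. Let $n\ge3$ and
$$F=\langle w',a_1(x_1)\cdots a_n(x_n)w\rangle=\langle a_n^t(x_n^{-1})\cdots a_1^t(x_1^{-1})w',w\rangle.$$
A denominator of the first product bounds all exponents from below. A denominator of the transposed product bounds them from above. So there is a nonzero polynomial $r$, independent of $w$ and $w'$, such that $rF$ is a Laurent polynomial.

By induction there are nonzero split polynomials $p(x_2,\dots,x_n)$ and $q(x_1,\dots,x_{n-1})$, also independent of $w$ and $w'$, with the following properties. The exponents of $x_2,\dots,x_n$ in $pF$ are bounded below, and those of $x_1,\dots,x_{n-1}$ in $qF$ are bounded above. Hence
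$$G=pqF\in K[x_2^{\pm1},\dots,x_{n-1}^{\pm1}],\qquad K=\C((x_1))((x_n)).$$
Choose a $\C(x_1,x_n)$-linear projection of $K$ onto $\C(x_1,x_n)$. Applied to coefficients, it commutes with multiplication by $r$ and fixes the Laurent polynomial $rG$. It therefore fixes $G$.

Thus $G$ is a rational function whose reduced denominator, in the ring of Laurent polynomials, involves only $x_1$ and $x_n$. This denominator divides $r$. Let $f$ be the product, with multiplicities, of those irreducible factors of $r$ which lie in $\C[x_1,x_n]$. Then $fpqF$ is a Laurent polynomial for all $w$ and $w'$. By Lemma \ref{l-test}, the split polynomial $fpq$ is a denominator.
\end{proof}

\begin{thm}\label{t-adj}
Let $\Gamma$ be uncountable, and let $W$ carry a nondegenerate symmetric bilinear or Hermitian form $(\cdot,\cdot)$. Let $U$ be a $\Y_\Gamma$-closed subspace such that for each $a\in U$ there is an $a^*\in U$ with
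$$(a^*(x)w',w)=(w',a(x^{-1})w)\qquad\text{for }w,w'\in W.$$
Then all finite sequences in $U$ are quasi compatible, and $U$ is a nonlocal $\Gamma$-vertex algebra with $W$ as a faithful quasi module.
\end{thm}

\begin{proof}
By Theorem \ref{t-main}, $U$ is meromorphic. Take $W'=W$ in the bilinear case, and let $W'$ be the conjugate space in the Hermitian case. Then $U^t$ consists of elements of $U$ acting on $W'$. It is meromorphic, the denominators being conjugated in the Hermitian case. Now apply Proposition \ref{p-trans} and Corollary \ref{c-jacobi}(a).
\end{proof}

An {\em ideal} of a $\Y_\Gamma$-closed subspace $U$ is a subspace $I$ which contains $a_{(\alpha,n)}u$ and $u_{(\alpha,n)}a$ for all $a\in U$, $u\in I$, $\alpha\in\Gamma$, $n\in\Z$. We call $U$ {\em simple} if its only ideals are $0$ and $U$.

\begin{thm}\label{t-simple}
Let $\Gamma$ be uncountable and let $U$ be $\Y_\Gamma$-closed. If the natural map $\C[x]\otimes U\to\E(W)$ is injective, then $U$ is a nonlocal $\Gamma$-vertex algebra with $W$ as a faithful quasi module. This map is injective whenever $U$ is simple and $x1_W\notin U$.
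\end{thm}

\begin{proof}
Let $a,b,c\in U$. By Theorem \ref{t-main}, $a(x_1)b(x_2)c(x_3)$ has a polynomial denominator $p$, which we choose of least degree. Write
$$p(x+z_1,x+z_2,x)=\sum_jx^jp_j(z_1,z_2),$$
and let $g$ be the greatest common divisor of the $p_j$.

Let $g_0$ be an irreducible factor of $g$. Then $\rho=g_0(x_1-x_3,x_2-x_3)$ is an irreducible factor of $p$. It has a factor in common, in $O_3$, with the least denominator, since otherwise $p/\rho$ would still be a denominator. By Theorem \ref{t-poles} and Lemma \ref{l-trans}, that factor is some $x_i-x_j$, so $\rho$ is proportional to $x_i-x_j$. Hence we may take $g=(z_1-z_2)^kz_1^lz_2^m$.

Consider
$$\Delta=\Y(a,z_0+z_2)\Y(b,z_2)c-\Y(\Y(a,z_0)b,z_2)c\in U((z_2))[[z_0^{\pm1}]].$$
By (\ref{e-assoc}) and the injectivity hypothesis, $p_j(z_0+z_2,z_2)\Delta=0$ for every $j$. The polynomials $p_j/g$ are coprime in $\C(z_2)[z_1]$ by Gauss' lemma. So the ideal of $\C[z_1,z_2]$ generated by the $p_j$ contains $r(z_2)g$ for some polynomial $r\ne0$. Thus $r(z_2)z_2^mz_0^k(z_0+z_2)^l\Delta=0$. The factor $r(z_2)z_2^mz_0^k$ acts invertibly on $U((z_2))[[z_0^{\pm1}]]$, and (\ref{e-weak}) follows.

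For the last assertion, let $U$ be simple, and suppose that there is a nontrivial relation $\sum_{j=0}^dx^ju_j=0$ with $u_j\in U$. Take $d$ minimal, so that $d\ge1$. By (\ref{e-lin}), the coefficients $u_d$ of the relations of degree at most $d$ form a nonzero ideal. We may therefore assume that $u_d=1_W$.

Applying $D$ to the relation and using minimality gives $Du_{d-1}=-d\,1_W$. So $u_{d-1}=-d\,x1_W+C$ with $C\in\End W$. Applying $R_\alpha-\alpha^d$ instead, with $1\ne\alpha\in\Gamma$, gives $R_\alpha u_{d-1}=\alpha u_{d-1}$. Hence $C=0$ and $x1_W\in U$.
\end{proof}

\section{Examples of closed subspaces}

In this section we give three constructions. The first shows that Theorem \ref{t-poles} is sharp. The second shows that the condition $x1_W\notin U$ in Theorem \ref{t-simple} cannot be omitted. The third shows that Theorem \ref{t-main} fails for every countable $\Gamma$.

\begin{prop}\label{p-real}
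In the formal case, a series $F\in L_n$ is a matrix coefficient of a product of $n$ elements of some $\Y_{\C^\times}$-closed space if and only if $F=h/P$, where $h\in\C((x_1,\dots,x_n))$ and $P$ is a product of admissible elements.
\end{prop}

\begin{proof}
Necessity follows from Theorems \ref{t-main} and \ref{t-poles}. Conversely, let $F=h/P\ne0$. For $0\le m\le n$, let $W_m\subset L_m$ be spanned by the coefficients of $F$ with respect to $x_{m+1},\dots,x_n$, where $L_0=\C$. Put $W=\bigoplus_mW_m$. Let $a_m(x)$ act on $W_m$ as the inclusion into $W_{m-1}((x))$ which renames $x_m$ as $x$, and let it act as zero on the other summands. Then $F$ is a matrix coefficient of $a_1(x_1)\cdots a_n(x_n)$.

The only nonzero products of the $a_m$ are $a_l(x_l)\cdots a_r(x_r)$, with consecutive indices. Let $P_{l,r}$ be the product of those factors of $P$ whose type $(i,j)$ satisfies $l\le i<j\le r$. Every other factor $x_i^d+x_jQ$ is a unit of $L_n^{l,r}$. If $j>r$, it is inverted by a geometric series in $x_j$. If $j\le r$ and $i<l$, it is an element of $L_{l-1}[[x_l,\dots,x_r]]$ with nonzero constant term.

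Hence $P_{l,r}F\in L_n^{l,r}$, which says that $P_{l,r}$ is a denominator of $a_l(x_l)\cdots a_r(x_r)$. So $\{a_1,\dots,a_n\}$ is meromorphic, and Proposition \ref{p-gen} applies.
\end{proof}

For the second example, let $W$ be the tensor algebra on symbols $e_{i,k}$, where $i\ge1$ and $k\ge0$. Let $c_{i,k}$ be left multiplication by $e_{i,k}$. Let $a_{i,k}$ delete an initial letter $e_{i,k}$ from a word, and kill all other words. Define elements of $\E(W)$ by
$$a_i(x)=\sum_{k\ge0}a_{i,k}x^{-k-1},\qquad c_i(x)=\sum_{k\ge0}c_{i,k}x^k,\qquad
b(x)=\sum_{k\ge0}c_{1,2k+1}a_{2,k}x^k,$$
and let $S$ be the set of all of them.

\begin{prop}\label{p-exotic}
The set $S$ is meromorphic, with polynomial denominators. The $\Y_{\C^\times}$-closed space $U=\C((x))\langle S\rangle_{\C^\times}$ is simple and does not satisfy weak associativity.
\end{prop}

\begin{proof}
From $a_{i,k}c_{j,l}=\delta_{ij}\delta_{kl}$ we get $b(x_1)b(x_2)=0$ and
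$$(x_1-x_2)a_i(x_1)c_j(x_2)=\delta_{ij},\qquad
(x_1^2-x_2x_3)a_i(x_1)b(x_2)c_j(x_3)=\delta_{i1}\delta_{j2}.$$
So a suitable nonzero polynomial turns any product into zero or into a product in which no $c$ stands to the right of an $a$. The latter is a word in the $c_i$ and $b$, followed by a word in the $a_i$ and $b$. The second word sends each vector to a Laurent polynomial, and the first involves only nonnegative powers. This proves meromorphy.

Apply (\ref{e-iter}) to $(a_1,b,c_2)$, with $\alpha=\beta=1$. It gives
$$\rho\cdot\Y(\Y(a_1,z_0)b,z_2)c_2=1_W,\qquad\rho=x(2z_0+z_2)+(z_0+z_2)^2.$$
If (\ref{e-weak}) held for this triple, its two sides would be an element $E$ of $U((z_0,z_2))$ with $\rho E=(z_0+z_2)^l1_W$. The component $E_0$ of lowest total degree in $z_0,z_2$ would be a Laurent polynomial with $x(2z_0+z_2)E_0=(z_0+z_2)^l1_W$. Setting $z_2=-2z_0$ gives a contradiction.

It remains to prove simplicity. Let $I$ be an ideal containing some $u\ne0$. Write $W_r$ for the span of the words in the $e_{i,k}$ with $i<r$. Choose $r\ge3$ such that $u$ is built from $b$ and the $a_i,c_i$ with $i<r$, and such that $u(x)W_r\ne0$. Consider the operators $\Phi$ which preserve $W_r$ and satisfy
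$$\Phi(v\,e_{r,k}\,w)=\Phi(v)\,e_{r,k}\,w\qquad(v\in W_r,\ w\in W,\ k\geq 0).$$
They form an algebra closed under locally finite sums. This algebra contains the coefficients of $b$ and of $a_i,c_i$ for $i<r$, and hence those of $u$. If $\epsilon:W\to\C$ takes the constant term, every such $\Phi$ satisfies
$$a_r(y)\,\Phi\,c_r(y')=\epsilon(\Phi1)\,(y-y')^{-1}1_W.$$
The $c_i$ create all words from $1$, and the $a_i$ followed by $\epsilon$ read off all coordinates. It follows that some product $a_r\,a_{i_1}\cdots a_{i_s}\,u\,c_{j_1}\cdots c_{j_t}\,c_r$, in distinct variables, is a nonzero scalar series times $1_W$.

By Lemma \ref{l-contract} and the injectivity of $\sigma$, a nonzero scalar product with a factor in $I$ yields a shorter product with the same two properties. So $I$ contains $g(x)1_W$ for some $g\ne0$. By (\ref{e-lin}) it contains $1_W$, and $I=U$.
\end{proof}

For the third example, let $\Gamma=\{\gamma_1,\gamma_2,\dots\}$ be countable, with $\gamma_1=1$ and with repetitions allowed. Let $\D_n$ be the algebra of operators on $L_n$ generated by the derivatives $\partial_i=\partial/\partial x_i$ and the substitutions $R_{i,\alpha}:x_i\mapsto\alpha x_i$ for $\alpha\in\Gamma$. It preserves each $L_n^{i,i+1}$. Define the {\em contraction} $\kappa_i:L_n^{i,i+1}\to L_{n-1}$ by setting $x_i=x_{i+1}$ and renumbering the variables. Put $\B_0=\C$ and
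$$\B_n=\{F\in L_n\mid F\in L_n^{i,i+1}\text{ and }\kappa_i\theta F\in\B_{n-1}\text{ for }1\le i<n,\ \theta\in\D_n\}.$$
By the Leibniz rule and induction, $\B_n$ is a $\D_n$-stable subalgebra containing the Laurent polynomials. Taking coefficients in the last variable commutes with $\kappa_i\theta$ for $i\le n-2$ and $\theta\in\D_{n-1}$. So induction also gives $\B_n\subset\B_{n-1}((x_n))$.

A planar binary tree $T$ with $m$ leaves defines an algebra homomorphism $\kappa_T:\B_m\to\B_1=\C((x))$. It contracts the variables of the right subtree, then those of the left subtree, and then the two variables that remain.

\begin{lem}\label{l-trees}
Distinct trees give distinct homomorphisms $\kappa_T$.
\end{lem}

\begin{proof}
Let $T\ne T'$. Descend from the roots until the trees first differ. We find an interval of leaves $l,\dots,r$ which spans a subtree of both, and which is split after the leaf $i$ in $T$ but after a different leaf in $T'$. Put $J_0=\{l,\dots,r-1\}$ and $s_j=x_{j+1}/x_j$. A contraction sets one of the ratios equal to $1$. Among the ratios indexed by $J_0$, the ratio $s_i$ is contracted last by $\kappa_T$, but not by $\kappa_{T'}$.

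Use the Chinese remainder theorem, for $j=r-1,r-2,\dots,l$ in turn, to choose polynomials $\epsilon_{j,k}(s)$, $k\ge1$, such that
\begin{gather*}
\epsilon_{j,k}\equiv1\ \bmod\ \textstyle\prod_{\nu\le k}(s-\gamma_\nu)^k,\\
\ord\,\epsilon_{j,k}\ge k,\qquad \ord\,\epsilon_{j,k}\ge\deg\epsilon_{j',k'}\quad\text{for }j'>j,\ k'\le k+1.
\end{gather*}
Here $\ord$ is the order at $s=0$. Put $\eta_{i,k}=\epsilon_{i,k}-\epsilon_{i,k+1}$, put $\eta_{j,k}=\epsilon_{j,k}$ for $j\ne i$, and set
$$G=\sum_{k\ge1}\prod_{j\in J_0}\eta_{j,k}(s_j).$$

To show that $G\in\B_m$, we follow it through an arbitrary sequence of derivatives, rescalings and contractions, keeping the names of the surviving ratios. Let $J\subset J_0$ index the ratios not yet contracted. We claim that, as long as $J\ne\emptyset$, the result is a finite sum of Laurent monomials times series
\begin{equation}\label{e-swindle}
\sum_{k\ge1}\lambda_k\prod_{j\in J}(\phi_j\eta_{j,k})(s_j),\qquad
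\lambda_k=\prod_{j\in J_0\setminus J}(\phi_j\eta_{j,k})(1).
\end{equation}
Here each $\phi_j$ is independent of $k$ and lies in the algebra generated by $s\,d/ds$ and the substitutions $s\mapsto\gamma s$, $\gamma\in\Gamma$. Derivatives and rescalings preserve this form, by the chain rule.

Suppose that $|J|=t\ge2$, and let $y_0,\dots,y_t$ be the consecutive variables involved. By our choice of orders, the $k$th term of (\ref{e-swindle}) is a combination of monomials $\prod_{\nu=1}^t(y_\nu/y_{\nu-1})^{e_\nu}$ with $e_1\ge\cdots\ge e_t\ge k$. So it lies in $y_t^k\,\C[y_0^{-1},y_1,\dots,y_t]$. Since $t\geq2$, the sum is in the domain of every contraction, and contractions can be performed term by term. This proves the claim.

Suppose that $J=\{j\}$. For fixed $\phi$ and $j'$ we have $(\phi\epsilon_{j',k})(1)=(\phi1)(1)$ for all large $k$. If $j\ne i$, then $\lambda_k=0$ for large $k$. If $j=i$, then $\lambda_k$ is eventually constant and the sum telescopes. In either case (\ref{e-swindle}) is a polynomial in $s_j$, so all further operations are defined. Thus $G\in\B_m$.

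Finally, use contractions alone. If $s_i$ survives last, all $\lambda_k$ equal $1$ and (\ref{e-swindle}) equals $\epsilon_{i,1}(s_i)$. Otherwise all $\lambda_k$ vanish. Hence $\kappa_TG=1$ and $\kappa_{T'}G=0$.
\end{proof}

\begin{thm}\label{t-free}
Let $\Gamma$ be a finite or countably infinite subgroup of $\C^\times$. There are a vector space $W$, a $\Y_\Gamma$-closed subspace $U\subset\E(W)$ and an element $a\in U$ with the following properties. The product $u(x_1)v(x_2)$ is regular for all $u,v\in U$. Under $u\cdot v=u_{(1,-1)}v$, the space $U$ is the free unital nonassociative algebra on the elements $R_\alpha D^ka$, where $\alpha\in\Gamma$ and $k\in\N$.

In particular $U$ is not meromorphic, and for $\alpha=\beta=1$ the triple $(a,a,a)$ satisfies (\ref{e-assoc}) with no nonzero multiplier.
\end{thm}

\begin{proof}
Put $W=\bigoplus_{n\ge0}\B_n$. Let $a(x)$ kill $\B_0$ and act on $\B_n$, for $n\geq1$, as the inclusion into $\B_{n-1}((x))$.

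Let $\mu$ be a nonassociative monomial of degree $m\geq1$ in symbols $(\alpha,k)\in\Gamma\times\N$. We define maps $\mu^{[j]}:\B_n\to\B_{n-m+1}$, acting on the variables $x_j,\dots,x_{j+m-1}$, by
$$(\alpha,k)^{[j]}=R_{j,\alpha}\partial_j^k,\qquad
(\mu_1\mu_2)^{[j]}=\kappa_j\,\mu_1^{[j]}\,\mu_2^{[j+\deg\mu_1]}.$$
Define $\mu(x)\in\E(W)$ to be zero on $\B_n$ for $n<m$. For $n\ge m$, let it be $\mu^{[n-m+1]}$, followed by renaming the last variable as $x$. The symbol $(\alpha,k)$ gives $R_\alpha D^ka$.

Let $F\in\B_n$ and $j=n-\deg(\mu_1\mu_2)+1$. If $j\ge1$, then $\mu_1(y_1)\mu_2(y_2)F$ is the element $\mu_1^{[j]}\mu_2^{[j+\deg\mu_1]}F$ of $\B_{j+1}$, with its last two variables renamed $y_1,y_2$. If $j<1$, it is zero. Since $\B_{j+1}\subset L_{j+1}^{j,j+1}$, the product $\mu_1(y_1)\mu_2(y_2)$ is regular, and $\mu_1(x)\cdot\mu_2(x)=(\mu_1\mu_2)(x)$.

Let $U$ be the span of $1_W$ and all the $\mu(x)$. On regular pairs, $D$ is a derivation of the product, each $R_\alpha$ is multiplicative, and
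$$\Y_\alpha(u,z)v=\sum_{k\ge0}\frac{z^k}{k!}(R_\alpha D^ku)\cdot v.$$
So $U$ is stable under $D$ and the $R_\alpha$, and it is $\Y_\Gamma$-closed.

For freeness we must show that $1_W$ and the $\mu(x)$ are linearly independent. A monomial of degree $m$ lowers the index $n$ by $m$, so we may fix $m$ and restrict to $\B_m$. There the monomials act as the maps
$$\kappa_TR_{\boldsymbol\alpha}\partial^{\bf k}:\B_m\to K=\C((x)),\qquad\boldsymbol\alpha\in\Gamma^m,\ {\bf k}\in\N^m,$$
where $T$ runs over the trees with $m$ leaves. The homomorphisms $\kappa_TR_{\boldsymbol\alpha}$ are pairwise distinct: their values on the $x_i$ determine $\boldsymbol\alpha$, and then Lemma \ref{l-trees} applies. For $N\ge1$, consider the $K$-algebra homomorphisms
$$K\otimes\B_m\to K[z_1,\dots,z_m]/(z_1,\dots,z_m)^N,\qquad
F\mapsto\sum_{\bf k}\kappa_T(R_{\boldsymbol\alpha}\partial^{\bf k}F)\frac{z^{\bf k}}{{\bf k}!}.$$
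Each is surjective, since it sends $x_i$ to $\alpha_ix+z_i$. Their kernels contain powers of distinct maximal ideals. By the Chinese remainder theorem, any finite family of them is jointly surjective. Hence their coefficient maps are linearly independent, as required.

Finally, for $\alpha=\beta=1$ the difference in (\ref{e-assoc}) for $(a,a,a)$ lies in $\E(W)[[z_0,z_2]]$. Its constant term is $a\cdot(a\cdot a)-(a\cdot a)\cdot a\ne0$, so no nonzero element of $\C((x))[[z_0,z_2]]$ annihilates it. By Proposition \ref{p-triple}, $a(x_1)a(x_2)a(x_3)$ has no denominator.
\end{proof}

\end{document}
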